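\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\setminus}
\newcommand{\bI}{\overline{I}}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\cL}{\mathcal{L}}

\title{Which Values for Cooperative Games Are Consistent?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{HM89} showed that the Shapley value is the only consistent value that splits the surplus equally in two-person games. This paper determines all efficient, symmetric, and continuous values that are consistent in their sense. No two-person solution is prescribed, and no form of additivity, covariance, or monotonicity is assumed. There are exactly two classes. A value in the first class is a discounted Shapley value computed in some utility scale, and both the scale and the discount factor are derived from the axioms. A value in the second class is a parametric rule that ignores every coalition missing two or more players. As special cases, we characterize the discounted Shapley values without linearity and find all homogeneous members of the classes on positive games. We also extend the first class to games without transferable utility and to asymmetric values.
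\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

When partners have agreed on a rule for sharing their joint earnings, some of them may later pool what they received and apply the same rule among themselves. If this changes their shares, the agreement is unlikely to last. A rule that is immune to such revisions is called consistent. \citet{HM89} formulated this requirement for cooperative games with transferable utility (TU). They proved that the value of \citet{Shapley53} is the only consistent value that splits the surplus equally in two-person games.

Equal splitting of the surplus is a substantive assumption. Suppose that Clara earns $1$ on her own, David earns $4$, and together they earn $15$. Splitting the surplus gives $(6,9)$, proportional division gives $(3,12)$, and equal division gives $(7.5,7.5)$. Each of these methods is known to have a consistent extension to any number of players. If Clara and David want a compromise between the last two methods, they might average them. They might instead divide in proportion to the square roots of their stand-alone earnings, which gives $(5,10)$. The two compromises look equally reasonable, but only the second has a consistent extension. We would therefore like to know what consistency implies when the two-person solution is not chosen in advance.

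In two neighboring models this question has classical answers. \citet{Young87} showed that the symmetric, continuous, and consistent rules for claims problems are the parametric rules. \citet{Lensberg87} showed that efficient, continuous, and consistent bargaining solutions maximize additively separable welfare functions. To our knowledge, the corresponding problem for Hart--Mas-Colell consistency has remained open: the existing characterizations fix a formula for two-person games, impose covariance, or restrict attention to special games and solutions. This paper solves it under the counterparts of Young's three axioms.

Our main theorem shows that there are exactly two classes of values. In the first, there are an increasing function $u$ and a number $\delta$ such that, in every game,
\[
u(\text{payoff of $i$ in $S$})=P(S)-\delta P(S\sm\{i\})
\]
for some potential $P$. We call these the \textbf{\textit{generalized discounted Shapley values}}. They include the Shapley value, equal division, the discounted Shapley values of \citet{Joosten96}, and the proportional value of \citet{Feldman99} and \citet{Ortmann00}. The axioms mention neither utilities nor discounting, yet, outside the case of equal division, they determine $\delta$ uniquely and $u$ up to origin and unit.

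The second class consists of parametric rules that keep all players in a common income bracket. We call them the \textbf{\textit{bracket values}}. They depend only on the worths of the grand coalition and of the coalitions that omit one player. Consequently, if a smaller coalition affects the payoffs in even one game, then the value has a potential in every game.

The proof rests on a three-person game in which one player is added as a copy of another. This game yields an exchange property: if $(p,q)$ and $(p',q')$ are two divisions that a pair can reach from the same stand-alone worths, then the stand-alone worths $(p,p')$ and $(q,q')$ must lead to the same division of every amount. Either some payoff level is never straddled by the two players, which produces brackets, or the exchange property yields an ordering of payoff differences, which produces $u$.

Section \ref{sec_model} describes the model. Section \ref{sec_axioms} states the axioms and a first implication for two-person games, and Section \ref{sec_main} gives the main theorem. Section \ref{sec_special} singles out familiar subclasses. Section \ref{sec_comparison} drops transferability and then symmetry. Sections \ref{sec_literature} and \ref{sec_discussion} cover earlier work and remaining questions. The proofs are collected in the Appendix.

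%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Sharing Problem}
\label{sec_model}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The potential players are the natural numbers. Worths and payoffs lie in a set $I$, which is either $\R$ or $\R_{++}=(0,\infty)$. The first case is the usual one, and the second is the natural domain for proportional division. Our results cover both cases unless we say otherwise. Let $\bI$ be $[-\infty,\infty]$ in the first case and $[0,\infty]$ in the second.

A \textit{game} $(N,v)$ consists of a nonempty finite set $N$ of players and a worth $v(S)\in I$ for each nonempty $S\subset N$. We set $v(\emptyset)=0$ and $n=|N|$, and we omit the braces around singletons. The subgame on $S\subset N$ is denoted by $(S,v)$. A \textit{value} $\varphi$ assigns to each game a vector $\varphi(N,v)\in I^N$ such that
\[
\sum_{i\in N}\varphi_i(N,v)=v(N).
\]
Thus efficiency is part of the definition. When $v$ is understood, we write $\varphi_i(S)$ for $\varphi_i(S,v)$.

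Given a value $\varphi$, a game $(N,v)$, and a nonempty $T\subset N$, the \textit{reduced game} $(T,v^\varphi_T)$ of \citet{HM89} is defined for nonempty $S\subset T$ by
\[
v_T^\varphi(S)=v\big(S\cup(N\sm T)\big)-\sum_{k\in N\sm T}\varphi_k\big(S\cup(N\sm T)\big)
=\sum_{i\in S}\varphi_i\big(S\cup(N\sm T)\big).
\]
That is, coalition $S$ works with the players outside $T$, pays them according to $\varphi$, and keeps the rest. The last expression shows that $v_T^\varphi(S)\in I$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Consistency and Two-Person Games}
\label{sec_axioms}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use three axioms. The first requires that players who contribute equally be paid equally.

\begin{description}
\item[Symmetry.] For all games $(N,v)$ and $i,j\in N$, if $v(S\cup i)=v(S\cup j)$ for all $S\subset N\sm\{i,j\}$, then $\varphi_i(N,v)=\varphi_j(N,v)$.
\end{description}

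The second ensures that small errors in measuring the worths have small effects.

\begin{description}
\item[Continuity.] For all $N$, the function $v\mapsto\varphi(N,v)$ is continuous.
\end{description}

The third says that no group changes its payoffs by applying the value to its reduced game.

\begin{description}
\item[Consistency.] For all games $(N,v)$, all $T\subset N$, and all $i\in T$, $\varphi_i(T,v_T^\varphi)=\varphi_i(N,v)$.
\end{description}

Part of the force of these axioms can be understood through Young's theory. A \textit{schedule} is a continuous function $f:\bI\times I\to\bI$ such that $f(\lambda,p)$ is nondecreasing in $\lambda$ and equals $\lambda$ when $\lambda$ is an endpoint of $\bI$. If $I=\R_{++}$, we also require $f(\lambda,p)>0$ for $\lambda>0$. We read $f(\lambda,p)$ as a player's payoff at the common standard $\lambda$ when the others would earn $p$ per head without her.

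\begin{proposition}
\label{prop_param}
If a value $\varphi$ satisfies \textit{symmetry}, \textit{continuity}, and \textit{consistency}, then there exists a schedule $f$ such that in every two-person game $(\{i,j\},v)$, the payoffs of $i$ and $j$ are
\[
f(\lambda,v(j))\quad\text{and}\quad f(\lambda,v(i))
\]
for some $\lambda\in\bI$. No other consistent value agrees with $\varphi$ on two-person games.
\end{proposition}

This proposition adapts the theorem of \citet{Young87} to unbounded payoffs, and we use it only as a tool. In the claims model, the parametric form is also sufficient for consistency. Here it is far from sufficient, because the payoffs of one game become the stand-alone worths of another. For example, the schedule $f(\lambda,p)=\lambda-p^3$ on $\R$ does not arise from any value satisfying the axioms. The main problem is to find the schedules that do.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
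\section{The Consistent Values}
\label{sec_main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $u:I\to\R$ be continuous and strictly increasing, and let $\delta\in\R$. The pair $(u,\delta)$ is \textit{admissible} if the following two conditions hold:
\begin{itemize}
\item If $u$ is bounded, then $|\delta|\le1$.
\item If $I=\R_{++}$, then $u$ is unbounded below.
\end{itemize}
For an admissible pair and a game $(N,v)$, there are unique numbers $P(S)$, $S\subset N$, with $P(\emptyset)=0$ such that the payoffs
\begin{equation}
\label{eq_pot}
\varphi_i(S)=u^{-1}\big(P(S)-\delta P(S\sm i)\big),\qquad i\in S,
\end{equation}
are well defined and add up to $v(S)$ for every $S$ (Lemma \ref{lem_ifpot}). We call the resulting value the \textbf{\textit{generalized discounted Shapley value}} associated with $(u,\delta)$, or the $(u,\delta)$\textit{-value} for short. For distinct $i,j\in N$, it satisfies
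\begin{equation}
\label{eq_bal}
u(\varphi_i(N))-\delta\,u(\varphi_i(N\sm j))=u(\varphi_j(N))-\delta\,u(\varphi_j(N\sm i)).
\end{equation}
Any two players thus gain equally from each other's presence, where gains are measured in the scale $u$ and the outcome without the other player is weighted by $\delta$. When $u(x)=x$ and $\delta=1$, $P$ is the potential of \citet{HM89} and \eqref{eq_bal} is the balanced contributions property of \citet{Myerson80}. When $\delta=0$, we obtain equal division.

For the second class, let $Z$ be a nonempty subset of $I$ that is closed in $I$. The connected components of $I\sm Z$ are called \textit{brackets}. Let $f$ be a schedule with the following properties:
\begin{itemize}
\item $f(z,p)=z$ for all $z\in Z$ and $p\in I$.
\item For each $\lambda$, the function $f(\lambda,\cdot)$ is constant on each bracket.
\end{itemize}
The \textbf{\textit{bracket value}} associated with $(Z,f)$ is given, for $n\ge2$, by
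\begin{equation}
\label{eq_bracket}
\varphi_i(N,v)=f\left(\lambda,\frac{v(N\sm i)}{n-1}\right),
\end{equation}
where $\lambda$ is chosen so that these numbers lie in $I$ and add up to $v(N)$ (Lemma \ref{lem_ifbracket}). By the first property, unequal payoffs can occur only within the closure of one bracket. By the second, such inequality has no effect when these payoffs reappear as stand-alone worths in a reduced game.

\begin{example}
\label{ex_bracket}
Fix a subsistence level $z\in I$ and a continuous function $w:I\to\R_{++}$ that is constant on $[z,\infty)$. If $v(N)\le nz$, divide $v(N)$ equally. Otherwise, give $z$ to everyone and divide the rest in proportion to the weights $w(v(N\sm i)/(n-1))$. This is a bracket value with the single bracket $(z,\infty)$. If $w(p)=1+\max\{z-p,0\}$, it rewards a player according to how far the others would fall below subsistence without her.
\end{example}

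We say that a value is \textit{myopic} if $\varphi(N,v)$ always depends only on the worths of the coalitions with at least $n-1$ members. Every bracket value is myopic. We can now state the main result.

\begin{theorem}
\label{thm_main}
A value satisfies \textit{symmetry}, \textit{continuity}, and \textit{consistency} if and only if it is either a generalized discounted Shapley value or a bracket value.

Equal division is the only value in both classes. A $(u,\delta)$-value with $\delta\ne0$ is not myopic, and it determines $\delta$ uniquely and $u$ up to a positive affine transformation.
\end{theorem}

\noindent
The proof, together with examples showing that none of the axioms can be dropped, is in Appendix \ref{app_main}.

In particular, a value that is not myopic satisfies the three axioms if and only if it is a $(u,\delta)$-value with $\delta\neq0$. Two players with stand-alone worths $a$ and $b$ then receive payoffs $x$ and $y$ such that
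\begin{equation}
\label{eq_two}
u(x)-u(y)=\delta\big(u(a)-u(b)\big).
\end{equation}
The number $\delta$ is the rate at which an initial advantage is passed on to the final payoffs. Consistency forces this rate to be constant in a suitable scale.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Special Cases}
\label{sec_special}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorem \ref{thm_main} turns further axioms into restrictions on $u$ and $\delta$. We give three applications.

\subsection{The Undiscounted Values}

\begin{description}
\item[Dummy.] For all games $(N,v)$ and $i\in N$, if $v(S\cup i)=v(S)+v(i)$ for all $S\subset N\sm i$, then $\varphi_i(N,v)=v(i)$.
\end{description}

\begin{proposition}
\label{prop_dummy}
A value satisfies \textit{symmetry}, \textit{continuity}, \textit{consistency}, and \textit{dummy} if and only if it is a $(u,1)$-value.
\end{proposition}

These values are obtained by giving every player the utility function $u$ for money and applying the egalitarian solution of \citet{KS85}.

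\subsection{The Discounted Shapley Values}

For $I=\R$ and $u(x)=x$, the $(u,\delta)$-value is the \textit{discounted Shapley value}
\[
\varphi_i(N,v)=\sum_{S\subset N\sm i}\frac{|S|!\,(n-|S|-1)!}{n!}\,\delta^{\,n-|S|-1}\big(v(S\cup i)-\delta v(S)\big).
\]
Here we allow any real $\delta$. These values can be isolated by requiring that the unit and the common origin of the payoffs be immaterial.

\begin{description}
\item[Homogeneity.] For all games $(N,v)$ and $\alpha>0$, $\varphi(N,\alpha v)=\alpha\varphi(N,v)$.
\item[Common Translation.] For all games $(N,v)$ and $c\in\R$, if $v'(S)=v(S)+c|S|$ for all $S\subset N$, then $\varphi_i(N,v')=\varphi_i(N,v)+c$ for all $i\in N$.
\end{description}

\begin{proposition}
\label{prop_disc}
Let $I=\R$. A value satisfies \textit{symmetry}, \textit{continuity}, \textit{consistency}, and \textit{common translation} if and only if it is a $(u,\delta)$-value with $u(x)=x$ or with $u(x)=e^{\kappa x}/\kappa$ for some $\kappa\ne0$. It satisfies these axioms and \textit{homogeneity} if and only if it is a discounted Shapley value.
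\end{proposition}

Additivity is therefore a consequence of the axioms, even though they say nothing about adding different amounts to different players.

\subsection{The Proportional Value and Its Relatives}

\begin{proposition}
\label{prop_prop}
Let $I=\R_{++}$. A value satisfies \textit{symmetry}, \textit{continuity}, \textit{consistency}, and \textit{homogeneity} if and only if it is a $(u,\delta)$-value with $u(x)=\log x$ or with $u(x)=-x^{-\gamma}$ for some $\gamma>0$.
\end{proposition}

For $u=\log$, equation \eqref{eq_two} reads $x/y=(a/b)^\delta$. The proportional value has $\delta=1$, and the square-root method of the Introduction has $\delta=1/2$. The average of equal and proportional division gives $x/y=(3a+b)/(a+3b)$, which does not have the form \eqref{eq_two}. Indeed, equation \eqref{eq_tri} in the Appendix would require this ratio to be a multiplicative function of $a/b$.

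%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison with the Egalitarian Solution and the Weighted Shapley Values}
\label{sec_comparison}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\citet{HM89} also showed that consistency leads to the egalitarian solutions when utility is not transferable, and to the weighted Shapley values when symmetry is dropped. This section gives counterparts of both results in which no covariance is assumed.

First let $I=\R$. An \textit{NTU game} $(N,V)$ assigns to each nonempty $S\subset N$ a nonempty closed set $V(S)\subsetneq\R^S$ such that $x\in V(S)$ and $y\le x$ imply $y\in V(S)$. We assume that these sets are uniformly non-level: for some $\varepsilon>0$, a point of $V(S)$ stays in $V(S)$ whenever one coordinate is lowered by any $s>0$ and another is raised by $\varepsilon s$. Convexity is not required. A TU game is identified with the NTU game $V(S)=\{x\mid\sum_{i\in S}x_i\le v(S)\}$.

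A \textit{solution} $\Phi$ selects a boundary point of $V(N)$ in each NTU game. \textit{Consistency} is defined as before, with the reduced game
\[
V_T^\Phi(S)=\Big\{y\in\R^S\ \Big|\ \big(y,(\Phi_k(S\cup(N\sm T),V))_{k\in N\sm T}\big)\in V\big(S\cup(N\sm T)\big)\Big\}.
\]
For an admissible pair, the $(u,\delta)$\textit{-egalitarian solution} is defined by \eqref{eq_pot}, where $P(S)$ is now chosen to put the payoff vector on the boundary of $V(S)$.

\begin{theorem}
\label{thm_ntu}
A solution is \textit{consistent} and its restriction to TU games is \textit{symmetric}, \textit{continuous}, and not myopic if and only if it is a $(u,\delta)$-egalitarian solution with $\delta\ne0$.
\end{theorem}

The step from TU to NTU games is a three-person computation of the kind used for the Shapley value by \citet[Section 6]{HM89} and \citet{MO89}. What is new is that the behavior on TU games need not be specified. However that behavior is chosen, a solution satisfying these axioms must follow the path \eqref{eq_two} in two-person games, regardless of the shape of the feasible set.

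We now return to TU games, with either choice of $I$, and drop \textit{symmetry}. In its place we use two qualitative axioms on two-person games.

\begin{description}
\item[Full Monotonicity.] For fixed stand-alone worths in a two-person game, each payoff is a strictly increasing function of the joint worth, and its range is $I$.
\item[Sensitivity.] In a two-person game, any change in the stand-alone worth of one player changes the division of at least one joint worth.
\end{description}

\begin{theorem}
\label{thm_asym}
A value satisfies \textit{continuity}, \textit{consistency}, \textit{full monotonicity}, and \textit{sensitivity} if and only if there exist increasing bijections $u_i:I\to\R$, numbers $\delta_i\ne0$, and numbers $c_{ij}=-c_{ji}$, where either all $c_{ij}$ equal $0$ or all $\delta_i$ equal $1$, such that in every game and for all distinct $i,j\in N$,
\begin{equation}
\label{eq_asym}
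u_i(\varphi_i(N))-\delta_j\,u_i(\varphi_i(N\sm j))=u_j(\varphi_j(N))-\delta_i\,u_j(\varphi_j(N\sm i))+c_{ij}.
\end{equation}
Every such list of parameters determines exactly one value.
\end{theorem}

The weighted Shapley value with weights $w_i>0$ has $u_i(x)=x/w_i$, $\delta_i=1$, and $c_{ij}=0$. More generally, when all $c_{ij}$ vanish, the value is given by $u_i(\varphi_i(S))=P(S)-\delta_iP(S\sm i)$, so that each player has her own scale and her own discount factor. The constants $c_{ij}$ are needed only when nobody discounts. For instance, if $u_i(x)=x$ and $\delta_i=1$, they add to the Shapley value a fixed payment of $c_{ij}/2$ from $j$ to $i$ whenever both are present.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Related Literature}
\label{sec_literature}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The closest earlier work is \citet{HM89}. The reduced game, the potential, and the induction that recovers a value from its two-person solution are theirs. Their characterization of the weighted Shapley values derives the weights from consistency, but it assumes covariance under strategic equivalence, which fixes a linear scale and excludes discounting. \citet{CL19} gave another characterization of these values, also under covariance. The recent extension to games with externalities by \citet{CFH25} starts from the standard two-person solution.

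Several other consistent values have been found individually. \citet{Joosten96} showed that the discounted Shapley values are consistent. \citet{DR02} studied them through weighted potentials, and \citet{BF15} axiomatized them using linearity. \citet{Feldman99,Feldman02} and \citet{Ortmann00} obtained the proportional value from a ratio potential and characterized it by consistency and proportional division in two-person games. Formula \eqref{eq_pot} combines these constructions with that of \citet{KS85}, and its consistency is easy to check. Our contribution is the converse, that the only other values satisfying the axioms are the bracket values.

On the smaller domain of convex games, \citet{Dutta90} characterized the Dutta--Ray solution by the same consistency axiom and a prescribed two-person solution, and \citet{Hokari02} studied asymmetric versions of that solution. Our results do not cover this domain, because the proofs vary the worths of coalitions freely.

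The form of our question comes from \citet{Young87} and \citet{Lensberg87}; see \citet{Thomson11} for a survey and \citet{Kaminski06} for parametric rules on general type spaces. We borrow Young's replication argument for monotonicity and his idea of indexing a schedule by an average award. That equal treatment and consistency imply anonymity was observed for claims problems by \citet{CT02}. \citet{Young88} also derived a utility function from consistency, with the help of composition and strict monotonicity axioms. Theorem \ref{thm_main} needs no such axioms, since the exchange property takes their place.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}
\label{sec_discussion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have described all symmetric, continuous, and consistent values (Theorem \ref{thm_main}). Unless such a value is myopic, it differs from the Shapley value only by a utility scale and a discount factor. Familiar axioms restrict these two parameters (Propositions \ref{prop_dummy}--\ref{prop_prop}), and the same structure appears without transferability and without symmetry (Theorems \ref{thm_ntu} and \ref{thm_asym}).

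The following questions are not settled here.

\begin{itemize}
\item Theorem \ref{thm_asym} assumes \textit{full monotonicity} and \textit{sensitivity}. We have not classified the asymmetric values under \textit{continuity} and \textit{consistency} alone.
\item On convex games, a classification would have to contain both the Shapley value and the Dutta--Ray solution, so it cannot be a restriction of ours.
\item Theorem \ref{thm_ntu} leaves aside the NTU solutions that are myopic on TU games. These may respond to the shape of the feasible set, as the solutions of \citet{Lensberg87} do.
\end{itemize}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix: Proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Vectors are ordered coordinatewise, and a \textit{chain} is a set in which any two points are comparable. Let $\Delta=\{(x,x)\mid x\in I\}$.

For a value $\varphi$, distinct players $i,j$, and $a,b\in I$, let $\Gamma_{ij}(a,b)$ be the set of payoff pairs $(\varphi_i,\varphi_j)$ in the games on $\{i,j\}$ with $v(i)=a$ and $v(j)=b$. We call these sets the \textit{curves} of $\varphi$. A curve has exactly one point with each coordinate sum $t\in I$, and $\Gamma_{ji}(b,a)$ is the mirror image of $\Gamma_{ij}(a,b)$. \textit{Symmetry} implies $\Gamma_{ij}(a,a)=\Delta$. \textit{Consistency} with $T=\{i,j\}$ says that in every game,
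\begin{equation}
\label{eq_pair}
\big(\varphi_i(N),\varphi_j(N)\big)\in\Gamma_{ij}\big(\varphi_i(N\sm j),\varphi_j(N\sm i)\big)\quad\text{for all distinct }i,j\in N.
\end{equation}

\subsection{Proof of Proposition \ref{prop_param}}

\begin{lem}
\label{lem_lift}
Suppose that a value $\varphi$ satisfies \eqref{eq_pair} and that its curves are chains. Then $\varphi$ is consistent, and no other value with the same curves satisfies \eqref{eq_pair}.
\end{lem}

\begin{proof}
Call a family of vectors $y(S)\in I^S$, $\emptyset\ne S\subset T$, \textit{adapted} to a game $(T,v')$ if $\sum_{i\in S}y_i(S)=v'(S)$ and $(y_i(S),y_j(S))\in\Gamma_{ij}(y_i(S\sm j),y_j(S\sm i))$ for all $S$ and all distinct $i,j\in S$. There is at most one such family. Otherwise, take two of them and a minimal $S$ at which they differ. Since the sums agree, $y_i(S)>y'_i(S)$ and $y_j(S)<y'_j(S)$ for some $i,j\in S$. This gives two incomparable points on one curve, a contradiction.

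The second assertion follows. For the first, both $S\mapsto\varphi(S,v_T^\varphi)$ and $S\mapsto(\varphi_i(S\cup(N\sm T),v))_{i\in S}$ are adapted to $(T,v^\varphi_T)$ by \eqref{eq_pair}. Hence they agree at $S=T$.
\end{proof}

In the rest of this subsection, $\varphi$ satisfies \textit{symmetry}, \textit{continuity}, and \textit{consistency}.

\begin{lem}
\label{lem_cover}
Let $k,m$ be positive integers, and let $t\mapsto(x(t),y(t))$ be a continuous map from $I$ into a curve such that $kx(t)+my(t)=t$. Then the image of this map is the whole curve.
\end{lem}

\begin{proof}
The sum $s(t)=x(t)+y(t)$ determines the point of the curve and hence $t$. Thus $s$ is continuous and injective, so $s(I)$ is an open interval. If $s(t_l)\to s^*\in I$, then by \textit{continuity} the points $(x(t_l),y(t_l))$ converge to the point $(x^*,y^*)$ of the curve with sum $s^*$. Hence $t_l\to kx^*+my^*\in I$, and $s^*\in s(I)$. Therefore $s(I)$ is also closed in $I$, so it equals $I$.
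\end{proof}

\begin{lem}
\label{lem_types}
For every $N$ with $n\ge2$ and every $p\in I^N$, there is a continuous map $x:I\to I^N$ such that $\sum_ix_i(t)=t$ and $(x_i(t),x_j(t))\in\Gamma_{ij}(p_j,p_i)$ for all distinct $i,j$. In particular, $x_i=x_j$ whenever $p_i=p_j$.
\end{lem}

\begin{proof}
Let $v(N)=t$, $v(N\sm i)=(n-1)p_i$ for each $i$, and $v(S)=|S|$ for all smaller $S$. By \textit{symmetry}, every player in the subgame on $N\sm i$ receives $p_i$. Put $x(t)=\varphi(N,v)$ and apply \eqref{eq_pair}.
\end{proof}

\begin{lem}
\label{lem_chain}
The curve $\Gamma_{ij}(a,b)$ does not depend on $(i,j)$, and it is a chain.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem_types} to three players with $p_i=p_j=b$ and $p_k=a$. The path $(x_i,x_k)$ satisfies $2x_i+x_k=t$ and lies in both $\Gamma_{ik}(a,b)$ and $\Gamma_{jk}(a,b)$. By Lemma \ref{lem_cover}, these curves coincide. Taking mirror images, we also have $\Gamma_{ki}=\Gamma_{kj}$. Changing one player at a time proves the first assertion.

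Write $\Gamma(a,b)$ for the common curve and $g(a,b,t)$ for its point with sum $t$. Apply Lemma \ref{lem_types} to $k$ players with $p_i=b$ and $m$ players with $p_i=a$. By Lemma \ref{lem_cover}, the function $kx+my$ is injective on $\Gamma(a,b)$. Hence, for $t<t'$, the ratio
\[
\rho(a,b,t,t')=\frac{g_1(a,b,t')-g_1(a,b,t)}{t'-t}
\]
satisfies $k\rho+m(1-\rho)\ne0$ for all positive integers $k,m$. That is, $\rho$ takes no rational value outside $[0,1]$. Since $\rho$ is continuous on a connected set and equals $1/2$ when $a=b$, its range lies in $[0,1]$. Both coordinates of $g$ are therefore nondecreasing in $t$.
\end{proof}

We keep the notation $\Gamma(a,b)$ and $g$ from now on.

\begin{proof}[\bf Proof of Proposition \ref{prop_param}]
Uniqueness follows from Lemmas \ref{lem_lift} and \ref{lem_chain}. We construct $f$ in three steps. Fix an increasing homeomorphism $\tau:\bI\to[0,1]$.

\medskip\noindent
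\textbf{Step 1. Completing the curves.}
Let $\bG(a,b)$ be the closed set of points of $\bI^2$ that are comparable with every point of $\Gamma(a,b)$. Comparable points of $I^2$ with the same sum are equal, so $\bG(a,b)\cap I^2=\Gamma(a,b)$. The set $\bG(a,b)$ is a chain. Indeed, suppose that it contains two incomparable points. Any point of $\Gamma(a,b)$ that is incomparable with a point of the open rectangle they span is incomparable with one of the two. The whole rectangle would therefore lie in $\Gamma(a,b)$, which is impossible.

If $\Gamma(a,b)=\Delta$, then $\bG(a,b)$ is the diagonal of $\bI^2$. Also, if $(x,\infty)\in\bG(a,b)$, then $(x',\infty)\in\bG(a,b)$ for all $x'\ge x$. The analogous statements hold for the other coordinate and for the lower endpoint.

\medskip\noindent
\textbf{Step 2. Compatible payoffs.}
For $F\subset I$, let
\[
\cL_F=\big\{\ell\in\bI^F\ \big|\ (\ell(p),\ell(q))\in\bG(q,p)\text{ for all }p,q\in F\big\}.
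\]
This is a chain, and it is compact in the product topology. Its bottom and top are the constant functions $\inf I$ and $\infty$. If $F$ is finite, then $\sum_{p\in F}\tau(\ell(p))$ is continuous and injective on $\cL_F$. Hence a connected subset of $\cL_F$ that contains the bottom and the top is all of $\cL_F$.

We show by induction that $\cL_F$ is connected for finite $F$. This is clear if $|F|\le1$. Otherwise, Lemma \ref{lem_types} gives a continuous increasing path in $\cL_F$ with sum $t$. As $t\to\infty$, it converges to some $x^*\in\cL_F$, and $F'=\{p\mid x^*(p)<\infty\}$ is a proper subset of $F$. The elements of $\cL_{F'}$ that lie weakly above $x^*|_{F'}$ form a connected set by the induction hypothesis. Extend them by $\infty$ on $F\sm F'$. By Step 1, we obtain a connected subset of $\cL_F$ that joins $x^*$ to the top. The same argument applies as $t\to\inf I$. Thus $\cL_F$ is connected.

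It follows that the restriction map $\cL_F\to\cL_{F'}$ is onto for all finite $F'\subset F$, since its image is connected and contains the bottom and the top. By compactness, $\cL_I\to\cL_F$ is onto for every finite $F$.

\medskip\noindent
\textbf{Step 3. The schedule.}
The functions $\tau\circ\ell$, $\ell\in\cL_I$, are equicontinuous. Otherwise, there are $q^m\to p$ and $\ell^m\in\cL_I$ such that $(\ell^m(p),\ell^m(q^m))\to(x,y)$ with $x\ne y$. Choose $s$ strictly between $x$ and $y$. Since $g(q^m,p,2s)\to(s,s)$, this point is eventually incomparable with $(\ell^m(p),\ell^m(q^m))$, a contradiction.

Let $q_1,q_2,\dots$ enumerate the rationals in $I$, and put $\Lambda(\ell)=\sum_k2^{-k}\tau(\ell(q_k))$. This function is continuous on $\cL_I$. It is strictly increasing because $\cL_I$ is a chain of continuous functions. By Step 2 with $F=\{q_1,\dots,q_m\}$, its range comes within $2^{-m}$ of every point of $[0,1]$. Hence $\Lambda$ is a homeomorphism from $\cL_I$ onto $[0,1]$.

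Define $f(\lambda,\cdot)=\Lambda^{-1}(\tau(\lambda))$. Then $f$ is nondecreasing in $\lambda$, takes the required values at the endpoints, and is jointly continuous by equicontinuity. If $I=\R_{++}$, every curve has points arbitrarily close to $(0,0)$, so an element of $\cL_I$ that vanishes somewhere vanishes everywhere. Thus $f$ is a schedule. Step 2 with $F=\{a,b\}$ gives
\begin{equation}
\label{eq_param}
\Gamma(a,b)=\{(f(\lambda,b),f(\lambda,a))\mid\lambda\in\bI\}\cap I^2,
\end{equation}
which completes the proof.
\end{proof}

We record two features of this construction. If $(z,z)$ lies on every curve, then the constant function $z$ belongs to $\cL_I$, so $f(z,\cdot)=z$. If $\Gamma(a,b)=\Delta$, then $f(\cdot,a)=f(\cdot,b)$ by Step 1.

\subsection{Proof of Theorem \ref{thm_main}}
\label{app_main}

We begin with the if part. Both constructions commute with renaming the players, so \textit{symmetry} is immediate once they are shown to be well defined.

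\begin{lem}
\label{lem_ifpot}
For an admissible pair, the $(u,\delta)$-value is well defined, continuous, and consistent.
\end{lem}

\begin{proof}
Let $u(I)=(\alpha,\beta)$, and suppose that $P$ has been defined on the proper subsets of $S$. The payoffs \eqref{eq_pot} are defined exactly when
\begin{equation}
\label{eq_range}
\alpha+\max_{i\in S}\delta P(S\sm i)<P(S)<\beta+\min_{i\in S}\delta P(S\sm i).
\end{equation}
For distinct $i,j\in S$, \eqref{eq_pot} applied to $S\sm j$ and $S\sm i$ gives
\begin{equation}
\label{eq_diff}
P(S\sm j)-P(S\sm i)=u(\varphi_i(S\sm j))-u(\varphi_j(S\sm i)).
\end{equation}
If $u$ is bounded, then $|\delta|\le1$ and \eqref{eq_diff} show that the interval \eqref{eq_range} is nonempty. If $u$ is unbounded, this is obvious.

On this interval, every payoff is continuous and strictly increasing in $P(S)$. At the upper end, some payoff tends to $\infty$. At the lower end, some payoff tends to $-\infty$ if $I=\R$. If $I=\R_{++}$, all payoffs tend to $0$ there, because $\alpha=-\infty$. Hence exactly one $P(S)$ makes the sum equal to $v(S)$, and by strict monotonicity it depends continuously on $v$.

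Equations \eqref{eq_pot} and \eqref{eq_diff} give \eqref{eq_bal}. The curves are therefore the chains \eqref{eq_two}, and \eqref{eq_pair} holds. Lemma \ref{lem_lift} gives \textit{consistency}.
\end{proof}

\begin{lem}
\label{lem_ifbracket}
Every bracket value is well defined, continuous, and consistent.
\end{lem}

\begin{proof}
Fix $z\in Z$ and write $p_i=v(N\sm i)/(n-1)$. On $[z,\infty]$, all terms of $\sum_if(\lambda,p_i)$ are at least $z$, and the sum moves continuously from $nz$ to $\infty$. On $[\inf I,z]$, all terms are at most $z$, and the sum moves continuously from $\inf I$ to $nz$. Hence it equals $v(N)$ for some $\lambda$, and all terms then lie in $I$. The payoff vector is unique because $f$ is nondecreasing in $\lambda$. Its continuity follows from this uniqueness, the continuity of $f$, and the compactness of the two intervals.

The curves are the chains \eqref{eq_param}. In any game and for any $z\in Z$, the payoffs are all at least $z$ or all at most $z$. Thus the payoffs in the subgame on $N\sm i$ are either equal or lie in the closure of one bracket. Their mean is $p_i$, so $f(\cdot,\varphi_j(N\sm i))=f(\cdot,p_i)$ for all $j\ne i$. Together with \eqref{eq_bracket}, this gives \eqref{eq_pair}, and Lemma \ref{lem_lift} applies.
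\end{proof}

For the only-if part, let $\varphi$ satisfy \textit{symmetry}, \textit{continuity}, and \textit{consistency}. By Lemma \ref{lem_types}, for all $a,b,c,t\in I$ there exists $x\in I^3$ with sum $t$ such that
\begin{equation}
\label{eq_tri}
(x_2,x_1)\in\Gamma(a,b),\qquad(x_3,x_2)\in\Gamma(b,c),\qquad(x_3,x_1)\in\Gamma(a,c).
\end{equation}
The next lemma is the exchange property.

\begin{lem}
\label{lem_exchange}
If $(p,q)$ and $(p',q')$ lie on the same curve, then $\Gamma(p,p')=\Gamma(q,q')$.
\end{lem}

\begin{proof}
Let the curve be $\Gamma(a,b)$. Consider the game on $N=\{1,2,3\}$ with $v(1)=a$, $v(2)=v(3)=b$, and
\[
v(\{1,2\})=p+q,\qquad v(\{1,3\})=p'+q',\qquad v(\{2,3\})=2p,\qquad v(N)=t.
\]
The payoffs in the three two-person subgames are $(p,q)$, $(p',q')$, and $(p,p)$, respectively. For $x=\varphi(N,v)$, \eqref{eq_pair} gives
\[
(x_1,x_3)\in\Gamma(p,p),\qquad(x_2,x_1)\in\Gamma(p,p'),\qquad(x_2,x_3)\in\Gamma(q,q').
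\]
Hence $x_1=x_3$. As $t$ varies, $(x_2,x_3)$ is a continuous path in both $\Gamma(p,p')$ and $\Gamma(q,q')$ with $x_2+2x_3=t$. By Lemma \ref{lem_cover}, it covers both curves.
\end{proof}

Write $a\sim b$ if $\Gamma(a,b)=\Delta$. This relation is reflexive, symmetric, and closed, and it is transitive by \eqref{eq_tri}. We call the connected components of its equivalence classes \textit{cells}. The cells partition $I$ into intervals, possibly singletons, that are closed in $I$. Write $p\simeq q$ if $p$ and $q$ belong to the same cell.

\begin{lem}
\label{lem_cells}
Let $(p,q)$ lie on a curve $\Gamma$.\\
(i) If $(p',q')\in\Gamma$, then $p\simeq p'$ if and only if $q\simeq q'$.\\
(ii) If $\Gamma$ meets $\Delta$, then $p\simeq q$.
\end{lem}

\begin{proof}
(i) Suppose that $p\simeq p'$. Every point $(r,s)$ on the arc of $\Gamma$ between the two points has $r\sim p$, and hence $s\sim q$ by Lemma \ref{lem_exchange}. Since $s$ takes all values between $q$ and $q'$, we have $q\simeq q'$. The converse is symmetric.

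(ii) Let $(z,z)\in\Gamma$. Suppose that $(p,q)\ge(z,z)$; in the other case, reverse all the inequalities below. Passing to the mirror image of $\Gamma$ if necessary, assume that $p\ge q$. Fix $r\in[q,p]$. Starting from $p_0=p$, $r_0=r$, and $p_1=q$, we construct sequences such that
\[
(p_k,p_{k+1})\in\Gamma,\qquad(r_k,r_{k+1})\in\Gamma,\qquad z\le p_{k+1}\le r_k\le p_k.
\]
Given $p_k$, $r_k$, and $p_{k+1}$, the arc from $(z,z)$ to $(p_k,p_{k+1})$ contains a point $(r_k,r_{k+1})$, and $z\le r_{k+1}\le p_{k+1}$. The arc from $(z,z)$ to that point contains a point $(p_{k+1},p_{k+2})$, and $z\le p_{k+2}\le r_{k+1}$. This completes the construction.

The two sequences have a common limit in $I$, and $\Gamma(p_k,r_k)=\Gamma(p_{k+1},r_{k+1})$ by Lemma \ref{lem_exchange}. By \textit{continuity}, $g(p,r,t)=\lim_kg(p_k,r_k,t)=(t/2,t/2)$ for all $t$. Thus $p\sim r$ for every $r\in[q,p]$.
\end{proof}

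If $I$ is a single cell, then every curve is $\Delta$, and $\varphi$ is equal division by \eqref{eq_pair}. Assume from now on that $I$ is not a single cell, so that every cell has an endpoint in $I$. Let $Z$ be the set of points of $I$ that are not interior to a cell. Then $Z$ is nonempty and closed in $I$, and its brackets are the nonempty interiors of cells.

\begin{lem}
\label{lem_neutral}
For a curve $\Gamma$, the following are equivalent:\\
(i) $\Gamma$ meets $\Delta$.\\
(ii) $p\simeq q$ for all $(p,q)\in\Gamma$.\\
(iii) $(z,z)\in\Gamma$ for all $z\in Z$.\\
(iv) $p\simeq q$ for some $(p,q)\in\Gamma$.
\end{lem}

\begin{proof}
By Lemma \ref{lem_cells}, (i) implies (ii). Assume (ii), and let $(p,q)\in\Gamma$ have sum $2z$, where $z\in Z$. If $p\ne q$, then $z$ is interior to a cell, which is impossible. Hence (iii) holds. Clearly (iii) implies (iv).

Finally, let $(p,q)\in\Gamma$ with $p$ and $q$ in a cell $K$, and let $e\in I$ be an endpoint of $K$. Suppose that it is the right endpoint; the other case is symmetric. The point $(p',q')\in\Gamma$ with sum $2e$ satisfies $(p',q')\ge(p,q)$. Its smaller coordinate is at most $e$ and hence lies in $K$. By Lemma \ref{lem_cells}(i), the other coordinate also lies in $K$. Thus $p'=q'=e$, and (i) holds.
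\end{proof}

Call a curve \textit{neutral} if it has these properties. By \eqref{eq_tri}, if $\Gamma(a,b)$ and $\Gamma(b,c)$ are neutral, then so is $\Gamma(a,c)$. Define
\[
D(a,b)=g_1(a,b,1)-g_2(a,b,1).
\]
This function is continuous, and $D(b,a)=-D(a,b)$.

\begin{lem}
\label{lem_rigid}
Suppose that some curve is not neutral. Then the following statements hold:\\
(i) Every cell is a singleton, $\Delta$ is the only curve that meets $\Delta$, and both coordinates are strictly increasing along every curve.\\
(ii) $\Gamma(a,b)=\Delta$ only if $a=b$.\\
(iii) Two curves that meet are equal.
\end{lem}

\begin{proof}
(i) If $\Gamma(a,b)$ is not neutral and $m=(a+b)/2$, then $\Gamma(a,m)$ or $\Gamma(m,b)$ is not neutral. Repeated bisection gives non-neutral curves $\Gamma(a_k,b_k)$ such that $a_k$ and $b_k$ have a common limit in $I$. If $z$ were interior to a cell, then $g(a_k,b_k,2z)\to(z,z)$ would eventually have both coordinates in that cell, contrary to Lemma \ref{lem_neutral}. Hence all cells are singletons. The other two assertions follow from Lemma \ref{lem_cells}.

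\medskip\noindent
(ii) By (i), the sign of $x-y$ is constant on $\Gamma(a,b)$ and equals the sign of $D(a,b)$. Write $a\succeq b$ if $D(a,b)\ge0$. By \eqref{eq_tri}, $\succeq$ is a continuous weak order, and its indifference relation is $\sim$. Suppose that $a\sim b$ and $a<b$. Then $\succeq$ has a local maximum or a local minimum at some $z\in(a,b)$. We treat a maximum; the other case is symmetric.

Take a non-neutral curve $\Gamma(c,d)$. Exchanging $c$ and $d$ if necessary, assume that $(g_2-g_1)(c,d,2z)>0$. There is a compact neighborhood $J\subset I$ of $z$, which we take to be an interval, such that for all $q\in J$,
\[
(g_2-g_1)(c,d,z+q)>|q-z|\ge0=(g_2-g_1)(c,c,z+q).
\]
By the intermediate value theorem, some curve $\Gamma(c,d')$ or its mirror image passes through $(z,q)$. By (i), this curve defines a homeomorphism $h$ from a neighborhood of $z$ onto a neighborhood of $q$. Lemma \ref{lem_exchange} gives $\Gamma(z,p)=\Gamma(q,h(p))$ for $p$ near $z$. Hence every $q\in J$ is a local maximum of $\succeq$.

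The set of $\succeq$-minimizers in $J$ is therefore nonempty, closed, and open in $J$. So it equals $J$, and $J$ lies in one cell. This contradicts (i).

\medskip\noindent
(iii) First, $\Gamma(a,b)=\Gamma(a,c)$ implies $b=c$. Indeed, \eqref{eq_tri} and (i) give $x_2=x_3$, so $\Gamma(b,c)=\Delta$, and (ii) applies. Now let two curves meet at $(p,q)$. For $p'$ near $p$, they contain points $(p',q')$ and $(p',q'')$. By Lemma \ref{lem_exchange}, $\Gamma(q,q')=\Gamma(p,p')=\Gamma(q,q'')$, so $q'=q''$. The set of sums at which the two curves agree is thus nonempty, open, and closed in $I$, so it is $I$.
\end{proof}

We use the representation theorem for algebraic-difference structures (\citealp[Chapter 4, Definition 3 and Theorem 2]{KLST71}) in the following form. Let $A$ be a nonempty set, and let $D:A\times A\to\R$ satisfy $D(b,a)=-D(a,b)$ and the conditions below.
\begin{itemize}
\item[(D1)] If $D(a,b)\ge D(a',b')$ and $D(b,c)\ge D(b',c')$, then $D(a,c)\ge D(a',c')$.
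\item[(D2)] If $D(a,b)\ge D(c,d)\ge0$, then $D(a,d')=D(c,d)=D(d'',b)$ for some $d',d''\in A$.
\item[(D3)] There is no infinite sequence $(a_k)$ such that $D(a_{k+1},a_k)$ is a nonzero constant and, for some $c,d\in A$, $|D(a_k,a_1)|<|D(c,d)|$ for all $k$.
\end{itemize}
Then there is a function $\omega:A\to\R$, unique up to a positive affine transformation, such that $D(a,b)\ge D(c,d)$ if and only if $\omega(a)-\omega(b)\ge\omega(c)-\omega(d)$.

\begin{lem}
\label{lem_scale}
Suppose that some curve is not neutral. Then $D$ satisfies (D1)--(D3), and there is a continuous and strictly increasing $u:I\to\R$ such that
\[
\Gamma(a,b)=\Gamma(c,d)\iff u(a)-u(b)=u(c)-u(d).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem_rigid}, two curves are equal if and only if they have the same value of $D$. Moreover, $D$ does not vanish on the connected set $\{(a,b)\mid a>b\}$, so it has a constant sign there.

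We first compare two curves. Let $D(a,b)\ge D(a',b')$, $(y,x)\in\Gamma(a,b)$, and $(y',x')\in\Gamma(a',b')$. Since distinct curves do not meet, the point $(y'',x'')\in\Gamma(a',b')$ with sum $x+y$ has $y''\le y$ and $x''\ge x$. As $\Gamma(a',b')$ is strictly increasing,
\begin{equation}
\label{eq_compare}
x\ge x'\implies y\ge y',\qquad\text{and}\qquad x>x'\implies y>y'.
\end{equation}

To verify (D1), assume its hypotheses and suppose that $D(a,c)<D(a',c')$. Take vectors $x$ and $x'$ with the same sum that satisfy \eqref{eq_tri} for $(a,b,c)$ and $(a',b',c')$, respectively. If $x_1\ge x_1'$, then \eqref{eq_compare} gives $x_2\ge x_2'$ and then $x_3\ge x_3'$. Hence $x=x'$, and the distinct curves $\Gamma(a,c)$ and $\Gamma(a',c')$ meet, a contradiction. If $x_1<x'_1$, then \eqref{eq_compare} applied to $\Gamma(a',c')$ and $\Gamma(a,c)$ gives $x_3<x_3'$. Applied to $\Gamma(b,c)$ and $\Gamma(b',c')$, it then gives $x_2<x_2'$. This contradicts the equality of the sums.

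Condition (D2) follows from the intermediate value theorem. Suppose that a sequence as in (D3) exists, with constant $\varepsilon\ne0$. Exchanging $c$ and $d$ if necessary, assume that $D(c,d)$ has the sign of $\varepsilon$. By the transitivity of $\succeq$, each $D(a_k,a_1)$ lies between $0$ and $D(c,d)$. Hence there is $c_k$ between $c$ and $d$ with $D(c_k,d)=D(a_k,a_1)$. Applying (D1) in both directions gives $D(c_{k+1},c_k)=\varepsilon$. The sequence $(c_k)$ is therefore monotone, and it converges in $I$. Then $D(c_{k+1},c_k)\to0$, a contradiction.

The function $\omega$ given by the representation theorem is strictly monotone. Let $u$ be whichever of $\omega$ and $-\omega$ is increasing. It remains to prove continuity. Suppose that $u$ has a jump of size $\eta>0$ at $z$. A monotone function has a point of continuity, so there are $c,d$ with $0<u(c)-u(d)<\eta$. Then $|D(z+s,z-s)|\ge|D(c,d)|>0$ for all small $s>0$, contrary to the continuity of $D$.
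\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm_main}]
The if part follows from Lemmas \ref{lem_ifpot} and \ref{lem_ifbracket}. For the only-if part, the case of a single cell was settled above, and two cases remain.

\medskip\noindent
\textbf{Case 1. Every curve is neutral.}
By Lemma \ref{lem_neutral}, every curve contains $(z,z)$ for all $z\in Z$. Also, $\Gamma(a,b)=\Delta$ whenever $a$ and $b$ lie in the same bracket. By the observations after the proof of Proposition \ref{prop_param}, the pair $(Z,f)$ defines a bracket value. It has the same curves as $\varphi$ by \eqref{eq_param}, so it equals $\varphi$ by Lemma \ref{lem_lift}.

\medskip\noindent
\textbf{Case 2. Some curve is not neutral.}
Take $u$ from Lemma \ref{lem_scale}, and let $L\in(0,\infty]$ be the length of $u(I)$. If $(p,q)$ and $(p',q')$ lie on one curve, then Lemmas \ref{lem_exchange} and \ref{lem_scale} give $u(p)-u(p')=u(q)-u(q')$. Thus $u(x)-u(y)$ is constant on each curve. By Lemma \ref{lem_scale} again, there is a function $\psi:(-L,L)\to(-L,L)$ such that
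\[
u(x)-u(y)=\psi\big(u(a)-u(b)\big)\quad\text{for all }(x,y)\in\Gamma(a,b).
\]
This function is odd, and it is continuous because $u$, $u^{-1}$, and $g$ are. If $s,s'\ge0$ and $s+s'<L$, we can write $s=u(a)-u(b)$ and $s'=u(b)-u(c)$. Then \eqref{eq_tri} gives $\psi(s+s')=\psi(s)+\psi(s')$. Hence $\psi(s)=\delta s$ for some $\delta$, and $\delta\ne0$ because some curve differs from $\Delta$.

The pair $(u,\delta)$ is admissible. If $L<\infty$, then $|\delta|\le1$ because $\psi$ maps $(-L,L)$ into itself. If $I=\R_{++}$ and $a\ne b$, then both coordinates of $g(a,b,t)$ tend to $0$ as $t\to0$, while $u(x)-u(y)$ remains a nonzero constant. So $u$ is unbounded below. The $(u,\delta)$-value has the same curves as $\varphi$, and it equals $\varphi$ by Lemma \ref{lem_lift}.

\medskip
We turn to the remaining assertions. Equal division is a $(u,0)$-value, and it is the bracket value with $Z=I$ and $f(\lambda,p)=\lambda$. Now consider a $(u,\delta)$-value with $\delta\ne0$, and let $N=\{1,2,3\}$. By \eqref{eq_two}, a change in $v(1)$ alone changes $\varphi_1(\{1,3\})$ but not $\varphi_2(\{2,3\})$. By \eqref{eq_bal}, it changes $\varphi(N)$. Hence the value is not myopic, and in particular it is not a bracket value.

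Such a value therefore falls under Case 2. By \eqref{eq_two}, $D(a,b)$ is a strictly increasing function of $\delta u(a)-\delta u(b)$. The uniqueness part of the representation theorem shows that $\delta u$ is determined up to a positive affine transformation. Since $u$ is increasing, the same is true of $u$, and \eqref{eq_two} then determines $\delta$.
\end{proof}

The following examples show that each axiom in Theorem \ref{thm_main} is needed.

\begin{example}
The value $\varphi_i(N,v)=i\,v(N)/\sum_{j\in N}j$ violates only \textit{symmetry}.
\end{example}

\begin{example}
In Example \ref{ex_bracket}, let $w(p)=2$ for $p<z$ and $w(p)=1$ for $p\ge z$. The verification of \eqref{eq_pair} in Lemma \ref{lem_ifbracket} still applies, so this value violates only \textit{continuity}.
\end{example}

\begin{example}
Divide $v(N)$ equally if $n\le2$, and in proportion to $e^{v(i)}$ if $n\ge3$. This value violates only \textit{consistency}.
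\end{example}

\subsection{Proofs of Propositions \ref{prop_dummy}--\ref{prop_prop}}

\begin{proof}[\bf Proof of Proposition \ref{prop_dummy}]
By \textit{dummy}, $(a,b)\in\Gamma(a,b)$. For $a<z<b$, this point is incomparable with $(z,z)$, so the value is not a bracket value. By Theorem \ref{thm_main} and \eqref{eq_two}, it is a $(u,1)$-value.

Conversely, consider a $(u,1)$-value and a dummy player $i$. We claim that $P(S\cup i)=P(S)+u(v(i))$ for all $S\subset N\sm i$. If this holds for the proper subsets of $S$, then this choice of $P(S\cup i)$ pays $v(i)$ to $i$ and $\varphi_j(S)$ to each $j\in S$. These payoffs add up to $v(S\cup i)$, so the claim follows by induction. It gives $\varphi_i(N)=v(i)$.
\end{proof}

\begin{proof}[\bf Proofs of Propositions \ref{prop_disc} and \ref{prop_prop}]
Let $\varphi$ satisfy the axioms of Theorem \ref{thm_main}. Let $\theta$ be a translation or a dilation of $I$, acting on games by $(\theta v)(S)=|S|\,\theta(v(S)/|S|)$ and on vectors coordinatewise. The value $\theta^{-1}\varphi(N,\theta v)$ satisfies \eqref{eq_pair}, and its curves are $\theta^{-1}\Gamma(\theta a,\theta b)$. By Lemma \ref{lem_lift}, $\varphi$ commutes with $\theta$ if and only if $\Gamma(\theta a,\theta b)=\theta\Gamma(a,b)$ for all $a,b$.

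Translations act transitively on $\R$, and dilations act transitively on $\R_{++}$. If a bracket value commutes with the relevant group, then every point of $\Delta$ lies on every curve, and the value is equal division. Equal division satisfies all the axioms and corresponds to $\delta=0$.

Now let $\varphi$ be a $(u,\delta)$-value with $\delta\ne0$. The curves $\theta^{-1}\Gamma(\theta a,\theta b)$ are those of the $(u\circ\theta,\delta)$-value. By Theorem \ref{thm_main}, $\varphi$ commutes with $\theta$ if and only if $u\circ\theta$ is a positive affine transformation of $u$.

For $I=\R$, normalize $u(0)=0$. Then \textit{common translation} means that $u(x+c)=A(c)u(x)+u(c)$ for some positive function $A$. This function is continuous and satisfies $A(c+c')=A(c)A(c')$, so $A(c)=e^{\kappa c}$. If $\kappa=0$, then $u$ is linear. Otherwise, exchanging $x$ and $c$ shows that $u$ is a multiple of $e^{\kappa x}-1$. Both forms satisfy the condition for translations, and only the linear one satisfies it for dilations. This proves Proposition \ref{prop_disc}.

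For $I=\R_{++}$, apply the same argument to $u\circ\exp$. \textit{Homogeneity} holds if and only if $u$ is a positive affine transformation of $\log x$ or of $x^\kappa/\kappa$. In the latter case, admissibility is equivalent to $\kappa<0$. This proves Proposition \ref{prop_prop}.
\end{proof}

\subsection{Proof of Theorem \ref{thm_ntu}}

Every boundary point $x$ of $V(S)$ is Pareto optimal. Indeed, if $y\in V(S)$, $y\ge x$, and $y_i>x_i$, then small transfers from $i$ give a point of $V(S)$ that exceeds $x$ in every coordinate, so $x$ is interior. It follows that reduced games are NTU games, and that $(\Phi_i(S\cup(N\sm T)))_{i\in S}$ lies on the boundary of $V^\Phi_T(S)$. The proof of Lemma \ref{lem_lift} remains valid if the condition on the sum of $y(S)$ is replaced by the condition that $y(S)$ lie on the boundary, because two distinct boundary points are incomparable. Hence at most one solution satisfies \eqref{eq_bal} in all NTU games, and such a solution is consistent.

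\begin{proof}[\bf Proof of Theorem \ref{thm_ntu}]
We first check that the $(u,\delta)$-egalitarian solution is well defined. As in Lemma \ref{lem_ifpot}, the interval \eqref{eq_range} is nonempty, and on it the payoffs trace a continuous and strictly increasing path. At the upper end, one coordinate tends to $\infty$ while the others are bounded below. The path must then leave $V(S)$, since otherwise transfers would give $V(S)=\R^S$. At the lower end, one coordinate tends to $-\infty$ while the others are bounded above. Transfers from that player, starting at any point of $V(S)$, show that the path is eventually in $V(S)$. Hence it meets the boundary, and it does so only once. The resulting solution satisfies \eqref{eq_bal}, so it is consistent. Its restriction to TU games is the $(u,\delta)$-value, and Theorem \ref{thm_main} completes the if part.

Conversely, let $\Phi$ have the stated properties. Reduced games of TU games are TU games, so by Theorem \ref{thm_main} the restriction of $\Phi$ is a $(u,\delta)$-value with $\delta\ne0$. Take any NTU game on $\{i,j\}$. Extend it to $N=\{i,j,k\}$ in such a way that all the new coalitions have transferable utility. The two-person reduced games of this game are TU games, so \eqref{eq_bal} holds at $N$ for all three pairs.

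For distinct $l,m\in N$, put $d_{lm}=u(\Phi_l(\{l,m\}))-u(\Phi_m(\{l,m\}))$, and let $a_l=\max V(l)$. Adding the three equations gives $\delta(d_{ij}+d_{jk}+d_{ki})=0$. The subgames on $\{j,k\}$ and $\{k,i\}$ are TU games, so $d_{jk}+d_{ki}=\delta(u(a_j)-u(a_i))$. Hence $d_{ij}=\delta(u(a_i)-u(a_j))$. Thus \eqref{eq_two} holds in all two-person NTU games. By \textit{consistency}, \eqref{eq_bal} holds in all NTU games, and $\Phi$ is the $(u,\delta)$-egalitarian solution.
\end{proof}

\subsection{Proof of Theorem \ref{thm_asym}}

We begin with an identity used in both directions. Given functions $u_i$ and numbers $\delta_i$ and $c_{ij}=-c_{ji}$, put $\xi_i(S)=u_i(\varphi_i(S))$ and
\[
r_{ij}=\delta_j\xi_i(N\sm j)-\delta_i\xi_j(N\sm i)+c_{ij}.
\]
Then \eqref{eq_asym} reads $\xi_i(N)-\xi_j(N)=r_{ij}$. Suppose that \eqref{eq_asym} holds in the proper subgames of $(N,v)$. For distinct $i,j,k\in N$, with sums taken over the cyclic permutations of $(i,j,k)$,
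\begin{align}
\sum r_{ij}&=\sum\Big[c_{ij}-\delta_k\big(\xi_i(N\sm k)-\xi_j(N\sm k)\big)\Big]\notag\\
&=\sum\Big[(1-\delta_k)c_{ij}-\delta_j\delta_k\,\xi_i(N\sm\{j,k\})+\delta_k\delta_i\,\xi_j(N\sm\{k,i\})\Big]\notag\\
&=\sum(1-\delta_k)c_{ij}.\label{eq_cyclic}
\end{align}

We also use H\"older's theorem (see \citealp[Theorem 6.10]{Ghys01}): a group of increasing homeomorphisms of an open interval in which only the identity has a fixed point is, under the pointwise order, isomorphic as an ordered group to a subgroup of $(\R,+)$. If the group also acts transitively, then this subgroup is order-isomorphic to the interval and hence equals $\R$. In that case some increasing bijection from the interval onto $\R$ turns the group into the group of all translations. We call such a bijection a \textit{scale} for the group.

\begin{proof}[\bf Proof of Theorem \ref{thm_asym}]
For the if part, take a list of parameters as in the statement and construct $\varphi$ by induction on $n$. The last sum in \eqref{eq_cyclic} vanishes and $r_{ij}=-r_{ji}$, so $r_{ij}=s_i-s_j$ for some $s\in\R^N$. Then \eqref{eq_asym} says that $\varphi_i(N)=u_i^{-1}(\lambda+s_i)$ for a common $\lambda$. Exactly one $\lambda$ makes the sum equal to $v(N)$, and the resulting payoffs are continuous in $v$. The curves of this value are
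\begin{equation}
\label{eq_asymcurve}
\Gamma_{ij}(a,b)=\{(x,y)\mid u_i(x)-u_j(y)=\delta_ju_i(a)-\delta_iu_j(b)+c_{ij}\}.
\end{equation}
This gives \textit{full monotonicity}, \textit{sensitivity}, and \eqref{eq_pair}. Lemma \ref{lem_lift} gives \textit{consistency}.

For the only-if part, let $\varphi$ satisfy the four axioms. By \textit{full monotonicity}, $\Gamma_{ij}(a,b)$ is the graph of an increasing homeomorphism $H_{ij}(a,b)$ of $I$, which sends the payoff of $i$ to that of $j$. Its inverse is $H_{ji}(b,a)$. By \textit{continuity} and strict monotonicity, its value at each point is continuous in $(a,b)$. Let $\mathcal{H}_{ij}=\{H_{ij}(a,b)\mid a,b\in I\}$, and let $G_{ij}$ be the group generated by the maps $h'^{-1}h$ with $h,h'\in\mathcal{H}_{ij}$. Below, $i,j,k$ are any three distinct players.

\medskip\noindent
\textbf{Step 1. An invariance property.}
In a game on $N=\{i,j,k\}$, let $y_{lm}$ be the payoff of $l$ in the subgame on $\{l,m\}$. As $v(N)$ varies, \eqref{eq_pair} makes the payoffs of $j$ and $k$ fixed increasing functions of the payoff of $i$. Hence the payoff of $i$ takes all values in $I$, and \eqref{eq_pair} gives
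\begin{equation}
\label{eq_cube}
H_{ij}(y_{ik},y_{jk})=H_{kj}(y_{ki},y_{ji})\,H_{ik}(y_{ij},y_{kj}).
\end{equation}
The numbers $p=y_{ik}$, $r=y_{ij}$, and $q=y_{jk}$ can be chosen independently through the worths of the three pairs. Moreover, $y_{kj}=h(q)$, where $h=H_{jk}(v(j),v(k))$ is an arbitrary element of $\mathcal{H}_{jk}$. A change in $v(\{j,k\})$ does not affect the first factor on the right of \eqref{eq_cube}. Therefore, for all $p,r,q,q'\in I$,
\[
H_{ij}(p,q')^{-1}H_{ij}(p,q)=H_{ik}(r,h(q'))^{-1}H_{ik}(r,h(q)).
\]
The left side is thus independent of $p$. Denote it by $M_{ij}(q,q')\in G_{ij}$. We have
\begin{equation}
\label{eq_M}
M_{ij}(q,q')=M_{ik}(h(q),h(q'))\quad\text{for all }h\in\mathcal{H}_{jk}.
\end{equation}
Using \eqref{eq_M} twice for each generator of $G_{jk}$, we obtain
\begin{equation}
\label{eq_inv}
M_{ij}(\gamma(q),\gamma(q'))=M_{ij}(q,q')\quad\text{for all }\gamma\in G_{jk}.
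\end{equation}
Also, $M_{ij}(q',q'')M_{ij}(q,q')=M_{ij}(q,q'')$, and $q'\mapsto M_{ij}(q,q')$ is injective by \textit{sensitivity}.

\medskip\noindent
\textbf{Step 2. The individual scales.}
If $\gamma\in G_{jk}$ fixes $q$, then \eqref{eq_inv} and injectivity give $\gamma(q')=q'$ for all $q'$. So only the identity has a fixed point. Consequently, for fixed $r$ and $x$, the continuous map $r'\mapsto M_{jk}(r,r')(x)$ is injective, and its range is an open interval containing $x$. All orbits of $G_{jk}$ are therefore open, and the action is transitive. By H\"older's theorem, each of these groups has a scale.

Take any scales for $G_{ij}$ and $G_{jk}$. In the first, $M_{ij}(q,q')$ is a translation. By \eqref{eq_inv}, its size depends only on the difference between $q$ and $q'$ in the second. This dependence is additive, continuous, and injective, so it is multiplication by a nonzero constant. In particular, the maps $M_{ij}(q,q')$ exhaust $G_{ij}$. By \eqref{eq_M}, $G_{ij}=G_{ik}$. Denote this group by $G_i$, and choose a scale $u_i$ for it.

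\medskip\noindent
\textbf{Step 3. The curves.}
For $h,h',h''\in\mathcal{H}_{ij}$, we have $h(h''^{-1}h')h^{-1}=(hh''^{-1})(h'h^{-1})\in G_{ji}=G_j$. Thus the increasing homeomorphism $u_jhu_i^{-1}$ of $\R$ conjugates translations to translations, so it is affine. Its slope $\kappa_{ij}$ does not depend on $h$, since $h'^{-1}h\in G_i$. We have $\kappa_{ij}\kappa_{ji}=1$, and $\kappa_{ij}=\kappa_{ik}\kappa_{kj}$ by \eqref{eq_cube}. After dividing $u_j$ by $\kappa_{1j}$ for each $j\ne1$, all slopes equal $1$.

Hence $u_i(x)-u_j(y)$ has a constant value $d_{ij}(a,b)$ on $\Gamma_{ij}(a,b)$. By Step 2, the size of the translation $M_{ij}(q,q')$ is
\[
d_{ij}(p,q')-d_{ij}(p,q)=\delta_{ij}\big(u_j(q)-u_j(q')\big)
\]
for some $\delta_{ij}\ne0$. Since all slopes equal $1$, \eqref{eq_M} gives $\delta_{ij}=\delta_{ik}$. Denote this number by $\delta_i$. Together with $d_{ij}(a,b)=-d_{ji}(b,a)$, the last display shows that $d_{ij}(a,b)-\delta_ju_i(a)+\delta_iu_j(b)$ is a constant $c_{ij}$, and that $c_{ij}=-c_{ji}$. Thus \eqref{eq_asymcurve} holds, and \eqref{eq_pair} gives \eqref{eq_asym}.

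\medskip\noindent
\textbf{Step 4. The constants.}
Since $r_{ij}=\xi_i(N)-\xi_j(N)$, identity \eqref{eq_cyclic} gives
\[
(1-\delta_k)c_{ij}+(1-\delta_i)c_{jk}+(1-\delta_j)c_{ki}=0.
\]
Suppose that $\delta_k\ne1$ for some $k$. Put $c_k=0$ and $c_i=c_{ik}/(1-\delta_k)$ for $i\ne k$. Then $c_{ij}=(1-\delta_j)c_i-(1-\delta_i)c_j$ for all distinct $i,j$. Replacing each $u_i$ by $u_i-c_i$ makes all the constants in \eqref{eq_asym} zero.
\end{proof}

\end{document}
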